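\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Alg}{\mathfrak{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Recovering dispersal and population density\\ from neutral genetic diversity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much of the demography of a spatial population can be read from its neutral genetic diversity at a single time. The habitat is a compact continuum, the density varies in space, and dispersal may be short range or long range, heterogeneous and asymmetric. At high density, the rescaled probabilities of identity of samples of any size converge to a hierarchy which extends the Wright-Malécot formula. We show that, under long range dispersal, pairs of genes determine neither dispersal nor density. Pairs and triples together determine the density, the mutation rate and the whole dispersal mechanism, up to the unit of time and a rigid current, without any parametric or genericity assumption. Finally, under power-law dispersal without net current, the probabilities of identity inside an arbitrarily small patch determine the entire habitat up to a change of coordinates, including the density and dispersal of the populations which were never sampled.
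\end{abstract}

\section*{Introduction}

\paragraph*{Isolation by distance and demographic inference}

Gene flow is difficult to observe directly, so it is usually inferred from the decay of genetic similarity with distance. The basic tool is the formula of Wright \cite{Wright} and Malécot \cite{Malecot} for the probability that two genes are identical by descent (see also \cite{BDE}). In a dense population, this probability is proportional to
\begin{equation}\label{WM}
F_2(x,y)=\int_0^\infty e^{-2\mu t}\int p_t(x,z)\,p_t(y,z)\,\frac{dz}{N(z)}\,dt,
\end{equation}
where $\mu$ is the mutation rate, $N$ is the population density and $p_t$ is the transition density of an ancestral lineage. Forien \cite{Forien} derived \eqref{WM} for Brownian lineages from a central limit theorem, and found a counterpart for populations subject to large reproduction events, with the aim of making long range dispersal accessible to inference. Further formulas, including \eqref{WM} with stable lineages, appear in \cite{SW,FW}. Forien and Wiederhold \cite{FW} point out that different mechanisms can produce the same formula.

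These works go from demography to genetics. Applications such as \cite{Rousset,PNS} need the opposite direction, often in habitats which are far from homogeneous. Felsenstein \cite{Felsenstein} set out this inverse problem in 1982, and two obstacles to it are well known. First, pairwise statistics are symmetric, while migration need not be, so that they can leave too many unknowns \cite{Felsenstein,LR}. Second, only part of the range is ever sampled, and the remaining ``ghost'' populations distort the estimates \cite{Beerli,Slatkin}. We show that, in a continuum, larger samples remove the first obstacle, and that they also remove the second when dispersal is long range.

\paragraph*{Modelling evolution in a heterogeneous continuum}

We describe the demography by a \emph{landscape} $(L,N,\mu)$, where $L$ generates the motion of a lineage. This operator may combine diffusion, advection and jumps, all depending smoothly on the location. Genetic drift is modelled by the local reproduction events of a spatial $\Lambda$-Fleming-Viot process (SLFV) \cite{BEV}. As the density grows, the probability that $k$ genes are all identical converges, after rescaling, to a measure $F_k$ (Theorem~\ref{thm:WM}). These measures are the data of the inverse problem.

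\paragraph*{Samples of two and three genes}

Under long range dispersal, $F_2$ is compatible with an infinite-dimensional family of dispersal kernels. For a pure power law it is even compatible with every small perturbation of the density (Theorem~\ref{thm:pairs}). This limits every method based on the Wright-Malécot formula alone, or on a Gaussian approximation of allele frequencies.

Our first main result (Theorem~\ref{thm:triples}) is that one more gene is enough. The measures $F_2$ and $F_3$ determine the landscape up to the unit of time and a current which leaves the data invariant, such as a uniform flow around a homogeneous torus. The reason is that two very close genes act as a clock. While they coalesce, the third lineage moves for a short time, so $F_3$ contains a time derivative of the genetic correlations, although all genes are sampled at the same time.

\paragraph*{Sampling from a single patch}

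Our second main result (Theorem~\ref{thm:patch}) concerns genes sampled from an arbitrarily small open set. Under power-law dispersal without net current, their probabilities of identity determine the whole habitat and its landscape, up to a change of coordinates. Nothing is assumed to be analytic, and the unsampled region is not known in advance, even as a manifold.

\paragraph*{Related inverse problems}

The use of third moments where covariances fail is a known idea. It underlies non-Gaussian causal discovery \cite{Shimizu}. Recke and Hansen \cite{RH} used higher cumulants to prove generic identifiability for fully observed, finite-dimensional linear stochastic equations, whose Gaussian theory is in \cite{Dettling}. In genetics, coalescence times of three genes were used in \cite{Grusea} to tell population structure from changes in size. We are not aware of an earlier nonparametric identifiability theorem for a population in a continuum.

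The closest precedent for Theorem~\ref{thm:patch} is the fractional Calderón problem \cite{GSU}, in particular the recovery of a closed manifold from the local source-to-solution map of its fractional Laplacian \cite{FGKU}. Those proofs use the specific form of the operator, through unique continuation or the heat semigroup. Here the jump kernel is arbitrary away from the diagonal, and we use the algebraic structure of coalescence instead. We borrow three ideas from inverse problems: probing with oscillating functions \cite{SU}, exploiting nonlinear interactions \cite{KLU}, and embedding the unknown manifold in a space of functions on the observed set \cite{LTU}.

\medskip

Section~\ref{sec:model} introduces the model and Section~\ref{sec:results} states the results. The theorems on identifiability are proved in Section~\ref{sec:proofs}, and the convergence to $F_k$ in Section~\ref{sec:WM}. Some standard facts on semigroups are collected in the Appendix.

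\section{Definition of the model}\label{sec:model}

\subsection{Landscapes}

The habitat $M$ is a compact connected Riemannian manifold without boundary, of dimension $d\ge1$, for instance a flat torus. We write $dx$ for its volume, $\langle f,g\rangle=\int fg\,dx$, and $P^*$ for the transpose of an operator $P$. Pseudodifferential operators have symbols in the classes $S^m_{1,0}$, and we use their standard calculus \cite{Hormander,Taylor}.

\begin{definition}[Landscape]\label{def:landscape}
A landscape of index $\alpha\in(0,2]$ on $M$ is a triple $(L,N,\mu)$, where $N$ is a smooth positive function, $\mu>0$, and $L$ is a real pseudodifferential operator of order $\alpha$ such that:
\begin{enumerate}
\item[i)] $L1=0$, and $Lf(x)\le0$ whenever $f\in C^\infty(M)$ attains its maximum at $x$;
\item[ii)] there is a smooth positive function $\sigma(x,\xi)$ on $T^*M\setminus0$, homogeneous of degree $\alpha$ in $\xi$, such that in every chart the symbol of $-L$ differs from $\sigma$, for $|\xi|\ge1$, by a symbol of order strictly less than $\alpha$.
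\end{enumerate}
\end{definition}

Since $L$ is real, $\sigma$ is even in $\xi$. Off the diagonal, $L$ has a smooth kernel $J(x,y)\ge0$, the rate at which a lineage jumps from $x$ to $y$. Throughout, we set
\[
q=1/N,\qquad A=\mu-L^*.
\]
There are two main examples. For \emph{long range dispersal}, $\alpha<2$ and
\begin{equation}\label{purejump}
Lf(x)=\lim_{r\to0}\int_{\dist(x,y)>r}(f(y)-f(x))\,J(x,y)\,dy,
\end{equation}
where, near the diagonal, $J$ is the sum of a smooth kernel and $\kappa(x,y)\dist(x,y)^{-d-\alpha}$, with $\kappa$ smooth and positive. The fractional Laplacian on the torus is a special case. For \emph{short range dispersal}, $\alpha=2$ and $L$ generates a smooth elliptic diffusion with arbitrary drift. One may add to it jumps with a smooth kernel, or an operator of the form \eqref{purejump}.

We call a landscape \emph{balanced} if $NL-L^*N$ has order strictly less than one. This means that there is no net current. It holds for \eqref{purejump}, whenever $\alpha\le1$, and whenever lineages are reversible with respect to $N\,dx$. We say that \emph{dispersal follows a power law} if, for some $\beta\in(0,2)$ and some Riemannian distance, $\dist^{d+\beta}J$ extends to a positive Lipschitz function on a neighbourhood of the diagonal.

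\subsection{The SLFV with mutations and dispersal}

The state of the population is a measurable map $\rho_t$ from $M$ to the probability measures on the type space $[0,1]$. Fix a landscape, a density scale $K\ge1$, an impact $u\in(0,1]$ and a radius $r>0$. Let $V_r$ be the volume of a Euclidean ball of radius $r$.

\begin{definition}[The SLFV in a landscape]
Reproduction events form a Poisson point process on $\R_+\times M$ with intensity $(Ku^2V_r^2)^{-1}\,dt\,q(y)\,dy$. At an event $(t,y)$, a type $\zeta$ is drawn from $\rho_{t-}(y)$, and
\[
\rho_t(x)=(1-u)\rho_{t-}(x)+u\,\delta_\zeta\qquad\text{if }\dist(x,y)<r.
\]
If no event occurs in $(s,t]$, then
\[
\rho_t=e^{-\mu(t-s)}e^{(t-s)L}\rho_s+(1-e^{-\mu(t-s)})\,d\zeta,
\]
where $e^{tL}$ acts on the space variable. Initially, $\rho_0(x)=d\zeta$ for all $x$.
\end{definition}

The total rate of events is finite, so the process is well defined. Conditioning on the events gives the usual genealogical description \cite{BEV,VW}. Lineages move independently with generator $L$ and mutate at rate $\mu$. At an event, each lineage in the ball is marked with probability $u$, and the marked lineages merge at its centre.

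As $t\to\infty$, the probability that genes sampled from $\rho_t$ at $x_1,\dots,x_k$ all have the same type increases to a limit $P^K_k(x_1,\dots,x_k)$. It is the probability that the $k$ lineages merge into one before any of them mutates. In particular $P_1^K=1$.

\section{Main results}\label{sec:results}

\subsection{The Wright-Malécot formula for larger samples}

For $\Phi\in C^\infty(M^k)$, let $A^{(k)}\Phi=\sum_iA_{x_i}\Phi$, and define a function of $k-1$ variables by
\[
C\Phi=\sum_{i<j}C_{ij}\Phi,\qquad C_{ij}\Phi=q(x_i)\,\Phi|_{x_j=x_i}.
\]
By Lemma~\ref{lem:appendix}, $A^{(k)}$ has a positivity preserving inverse on $C^\infty(M^k)$. Hence there are unique finite measures $F_k$ on $M^k$ such that $F_1=dx$ and
\begin{equation}\label{hierarchy}
F_k(A^{(k)}\Phi)=F_{k-1}(C\Phi),\qquad k\ge2,\quad\Phi\in C^\infty(M^k).
\end{equation}
They are positive and symmetric, and $F_2$ has density \eqref{WM}. A recursion of the same form governs the cumulants of superprocesses \cite{Etheridge}.

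\begin{theorem}[Probabilities of identity at high density]\label{thm:WM}
Let $K\to\infty$, with $r$ and $u$ depending on $K$ so that $r^2\ll KuV_r\ll1\ll KV_r$. Then, for every $k$, the measure $K^{k-1}P_k^K\,dx_1\cdots dx_k$ converges weakly to $F_k$.
\end{theorem}

The three conditions ensure, in this order, that events do not contribute to the motion of lineages, that mergers are binary, and that local identity is small. One can take $KV_r=1/r$ and $u=r^2$.

\begin{remark}[Invariances]\label{rem:inv}
The landscape $(cL,N/c,c\mu)$ has the same $F_k$ as $(L,N,\mu)$ for every $c>0$. This is a change of the unit of time. Also, replacing $dx$ by $w\,dx$ and $N$ by $N/w$ replaces $A$ by $w^{-1}Aw$, and $F_k(\Phi)$ by $F_k(w^{\otimes k}\Phi)$. Thus $F_k$, seen as a function of the sampling measure $\Phi\,dx_1\cdots dx_k$, depends only on $(L,N\,dx,\mu)$.
\end{remark}

\subsection{Identifiability from samples of three genes}

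We begin with the limits of pairwise data.

\begin{theorem}[Pairs do not determine the landscape]\label{thm:pairs}
Let $(L,N,\mu)$ be a landscape.
\begin{enumerate}
\item[i)] Suppose that $\inf J>0$. There is an infinite-dimensional space of operators $D$ with smooth kernels such that, for each of them and for $\varepsilon$ small enough, $(L+\varepsilon D,N,\mu)$ is a landscape with the same $F_2$.
\item[ii)] Suppose that $\alpha<2$ and $\inf\,\dist^{d+\alpha}J>0$. For every real $p\in C^\infty(M)$ and $\varepsilon$ small enough, there is a landscape with density $1/(q+\varepsilon p)$ and with the same $F_2$.
\end{enumerate}
\end{theorem}

We call a smooth vector field $X$ on an open set $\omega$ a \emph{symmetry of $F_k$ on $\omega$} if
\[
F_k\Big(\sum_i\dv_{x_i}\big(X(x_i)\Phi\big)\Big)=0\qquad\text{for all }\Phi\in C_c^\infty(\omega^k).
\]
In other words, moving all the sampling locations along $X$ does not change the probability of identity.

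\begin{theorem}[Triples determine the landscape]\label{thm:triples}
Two landscapes $(L,N,\mu)$ and $(L',N',\mu')$ on $M$ have the same $F_2$ and $F_3$ if and only if
\[
cL'=L+X\cdot\nabla,\qquad N'/c=N,\qquad c\mu'=\mu
\]
for some $c>0$ and some symmetry $X$ of both $F_2$ and $F_3$ on $M$.

The flow of any such symmetry preserves $N\,dx$, $\sigma$ and the jump kernel, and these symmetries form a space of dimension at most $d(d+1)/2$. If both landscapes are balanced, then $X=0$.
\end{theorem}

In particular, $F_2$ and $F_3$ always determine the index $\alpha$, the function $\mu N$, and the kernel $J/\mu$, including its asymmetric part. Moreover, \eqref{hierarchy} is \emph{linear} in $(L,q,\mu)$, which leads to a simple method of moments.

\begin{corollary}[Consistent estimation]\label{cor:est}
Let $\mathcal K$ be a compact metric space of balanced landscapes with $\mu=1$, on which $q$ and $A\phi$, for each smooth $\phi$, are continuous in the supremum norm. Suppose that the true landscape belongs to $\mathcal K$, and consider the regime of Theorem~\ref{thm:WM}. At each of $\ell_K$ independent loci at equilibrium, sample three genes from independent uniform locations. If $\ell_K/K^2\to\infty$, there is an estimator which converges in probability to the true landscape.
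\end{corollary}

\subsection{Identifiability from a single patch}

We now compare landscapes on two habitats $M$ and $M'$ which share a non-empty connected open set $\omega$, with the same volume on $\omega$. We say that $\omega$ \emph{separates} a landscape on $M$ if the functions $x\mapsto J(x,y)/N(y)$ on $\omega$, indexed by $y\in M\setminus\omega$, are non-zero and pairwise distinct. This means that different places send different profiles of migrants into $\omega$.

\begin{theorem}[A patch determines the habitat]\label{thm:patch}
Let $(L,N,\mu)$ and $(L',N',\mu')$ be landscapes on $M$ and $M'$. Assume that
\begin{enumerate}
\item[i)] both are balanced, or $F_2$ has no non-zero symmetry on $\omega$;
\item[ii)] dispersal follows a power law in the first one, or $\omega$ separates both.
\end{enumerate}
If $F_k=F_k'$ on $\omega^k$ for all $k\ge2$, then there are $c>0$ and a diffeomorphism $\Theta:M\to M'$, equal to the identity on $\omega$, which carries $(L,N\,dx,\mu)$ to $(cL',c^{-1}N'\,dx,c\mu')$.
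\end{theorem}

Both assumptions hold, for every $\omega$, for landscapes of the form \eqref{purejump}. By Remark~\ref{rem:inv}, neither $c$ nor $\Theta$ can be avoided. As an example, the scaled size $\mu\int_MN\,dx$ of the whole population is determined by any patch.

\begin{remark}[Scope]
Our results concern the high density limit with local coalescence. They do not cover the non-local coalescence caused by the large events of \cite{Forien}. Theorem~\ref{thm:patch} uses samples of all sizes and comes with no stability estimate. We do not know whether it holds for purely diffusive dispersal.
\end{remark}

\section{Proof of the identifiability theorems}\label{sec:proofs}

\subsection{Outline of the proof}

Let $\mathcal T(M)=\bigoplus_{k\ge1}C^\infty(M^k)$, with complex values allowed, where functions differing by a permutation of their variables are identified. Let $F$ be the linear form equal to $F_k$ on the $k$-th summand. On this summand, let $\B=A^{(k)}-C$, with $C=0$ if $k=1$. Then \eqref{hierarchy} says that $F(\B Y)=0$ whenever $Y$ has no component in one variable.

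For $\phi\in C^\infty(M)$ and $Y\in C^\infty(M^k)$, set $\phi\star Y=\sum_{j=1}^k(q\phi)(y_j)\,Y(y_1,\dots,y_k)$. From the definitions,
\begin{align}
\B(\phi\otimes Y)&=A\phi\otimes Y+\phi\otimes\B Y-\phi\star Y,\label{rule1}\\
\phi\star(\psi\otimes Y)&=(q\phi\psi)\otimes Y+\psi\otimes(\phi\star Y).\label{rule2}
\end{align}
Applying $F$ to \eqref{rule1} gives
\begin{equation}\label{transfer}
F(\phi\otimes\B Y)=F(\phi\star Y)-F(A\phi\otimes Y).
\end{equation}
By Lemma~\ref{lem:appendix}, $F_2(\phi\otimes\psi)=\langle G\phi,\psi\rangle$, where $G$ is a symmetric, positive definite, invertible elliptic operator of order $-\alpha$. It has leading symbol $q/(2\sigma)$ and solves
\begin{equation}\label{lyap}
A^*G+GA=q.
\end{equation}

In Subsection~\ref{sub:osc} we expand $F$ when two or three genes are sampled with rapidly oscillating weights. One term of the expansion is $F(Ag\otimes Y)$, where $g$ is supported near the sampling location. This yields Theorem~\ref{thm:triples} (Subsections~\ref{sub:local} and~\ref{sub:triples}). When lineages jump, $Ag$ does not vanish outside the patch, so it plays the role of a sample taken elsewhere. In Subsection~\ref{sub:algebra} we show that products of such functions are also accessible. They serve in Subsection~\ref{sub:patch} to enlarge the patch until it covers $M$. Theorem~\ref{thm:pairs} is proved in Subsection~\ref{sub:pairs}.

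\subsection{Oscillating samples}\label{sub:osc}

Fix a chart $U$ and a symbol $a$ of $A$ in $U$, chosen so that $a(x,-\xi)=\overline{a(x,\xi)}$. Let $n\in\{2,3\}$, let $\xi_1,\dots,\xi_n$ be non-zero covectors with sum zero, and put
\[
e_\lambda=\exp\Big(\ii\lambda\sum_{i=1}^n\xi_i\cdot x_i\Big),\qquad\lambda\to\infty.
\]
An \emph{amplitude} is a family $\Psi=\Psi_\lambda$ in $C_c^\infty(U^n\times M^k)$, $k\ge0$, with a common compact support and with each derivative bounded uniformly in $\lambda$. We call its first $n$ variables fast and the others slow. We write $\Psi^\Delta$ for its restriction to $x_1=\dots=x_n=x$, and
\[
\sigma_i=\sigma(x,\xi_i),\qquad s=\sum_i\sigma_i,\qquad\tau=\sum_i\sigma_i^{-1}.
\]

The usual expansion of a pseudodifferential operator acting on an oscillating function \cite{Hormander,Taylor} gives, in the supremum norm,
\[
\sum_{i=1}^nA_{x_i}(e_\lambda\Psi)=\lambda^\alpha e_\lambda\sum_{j=0}^{10}\lambda^{-j}D_j\Psi+O(\lambda^{\alpha-11}),
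\]
where
\[
D_j=\lambda^{j-\alpha}\sum_{i=1}^n\sum_{|\gamma|=j}\frac1{\gamma!}(\partial_\xi^\gamma a)(x_i,\lambda\xi_i)(-\ii\partial_{x_i})^\gamma.
\]
The coefficients of $D_j$ converge, locally uniformly with all derivatives, to those obtained by replacing $a$ by $\sigma$. In particular $D_0$ is a function which stays away from zero on compact sets for large $\lambda$. We invert the expansion by setting
\[
W_0=D_0^{-1},\qquad W_j=-D_0^{-1}\sum_{l=1}^jD_lW_{j-l},\qquad W=\sum_{j=0}^{10}\lambda^{-j}W_j.
\]

For $n=2$, let $T_j=C_{12}W_j$. For $n=3$, let $C_l$ be the operator $C_{ij}$ with $\{i,j,l\}=\{1,2,3\}$, let $T_j^{[l]}$ be the operator just defined for the pair of frequencies $(-\xi_l,\xi_l)$, and set
\[
T_j=\sum_{l=1}^3\sum_{m=0}^jT_m^{[l]}C_lW_{j-m}.
\]
In both cases, let $T=T_0+\lambda^{-1}T_1+\lambda^{-2}T_2$. This is a differential operator followed by restriction to the diagonal, and it depends on the landscape only through $q$ and $a$ on $U$. We have
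\begin{equation}\label{T0}
T_0\Psi=\frac{q}{s}\,\Psi^\Delta+o(1)\quad(n=2),\qquad T_0\Psi=\frac{q^2\tau}{2s}\,\Psi^\Delta+o(1)\quad(n=3).
\end{equation}

\begin{lemma}[Expansion of the probabilities of identity]\label{lem:expansion}
Let $\Psi$ be an amplitude without slow variables and let $Y\in\mathcal T(M)$. Then
\begin{equation}\label{expA}
\lambda^{(n-1)\alpha}F_n(e_\lambda\Psi)=\int T\Psi\,dx+O(\lambda^{-3})
\end{equation}
and
\begin{multline}\label{expB}
\lambda^{(n-1)\alpha}F(e_\lambda\Psi\otimes Y)=F(T\Psi\otimes Y)\\
+\lambda^{-\alpha}\sum_{m=2}^n\big[F(Ag_m\otimes Y)+(m-1)F(g_m\star Y)\big]+o(\lambda^{-\alpha}).
\end{multline}
Here $g_2=qs^{-2}\Psi^\Delta$ if $n=2$. If $n=3$, then $g_2=q^2s^{-1}\sum_l(2\sigma_l)^{-2}\Psi^\Delta$ and $g_3=q^2\tau(2s^2)^{-1}\Psi^\Delta$.
\end{lemma}

\begin{proof}
Let $\Psi$ first be an arbitrary amplitude. The identity $F(\B(e_\lambda W\Psi))=0$ reads
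\begin{equation}\label{basic}
\lambda^\alpha F(e_\lambda\Psi)=\sum_{i<j\le n}F\big(C_{ij}(e_\lambda W\Psi)\big)-F(e_\lambda HW\Psi)+O(\lambda^{\alpha-11}).
\end{equation}
Here $H$ is the sum of the operators $A$ acting on the slow variables, minus the mergers which involve at least one slow variable. It maps amplitudes to sums of amplitudes with the same frequencies, and $H=0$ if there is no slow variable.

We claim that $F(e_\lambda\Psi)=O(\lambda^{-(n-1)\alpha})$ for all amplitudes. For $n=2$, the sum in \eqref{basic} is $O(1)$. For $n=3$, it involves the frequencies $(-\xi_l,\xi_l)$, so it is $O(\lambda^{-\alpha})$ once the case $n=2$ is known. Hence \eqref{basic} improves a bound $O(\lambda^{-b})$, valid for all amplitudes, to $O(\lambda^{-b-\alpha}+\lambda^{-(n-1)\alpha})$. Starting from $b=0$, the claim follows in finitely many steps.

Insert this bound in \eqref{basic}, first for $n=2$ and then for $n=3$. We obtain \eqref{expA} when there is no slow variable, and in general
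\begin{equation}\label{leading}
\lambda^{(n-1)\alpha}F(e_\lambda\Psi)=F(T_0\Psi)+o(1).
\end{equation}

Now consider the amplitude $\Psi\otimes Y$. Each of the $n$ fast variables can merge with each slow one, so
\[
\big(H(W_0\Psi\otimes Y)\big)^\Delta=(W_0\Psi)^\Delta\otimes\B Y-n\,(W_0\Psi)^\Delta\star Y.
\]
By \eqref{leading}, \eqref{T0} and then \eqref{transfer},
\begin{align*}
-\lambda^{(n-1)\alpha}F\big(e_\lambda HW(\Psi\otimes Y)\big)&=-F(g_n\otimes\B Y)+nF(g_n\star Y)+o(1)\\
&=F(Ag_n\otimes Y)+(n-1)F(g_n\star Y)+o(1).
\end{align*}
For $n=2$, the sum in \eqref{basic} is $F(T\Psi\otimes Y)+O(\lambda^{-3})$. As $\alpha<3$, this proves \eqref{expB}. For $n=3$, apply the case $n=2$ of \eqref{expB} to the three amplitudes $C_lW\Psi$. This gives the first term of \eqref{expB} and the term $m=2$, while the last display gives the term $m=3$.
\end{proof}

\subsection{Local identification}\label{sub:local}

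\begin{proposition}\label{prop:local}
Consider landscapes on $M$ and $M'$ such that $F_2=F_2'$ on $\omega^2$ and $F_3=F_3'$ on $\omega^3$, where $\omega$ is a common connected open set. Then $\alpha=\alpha'$. After a change of the unit of time in the second landscape, $q=q'$ and $\sigma=\sigma'$ over $\omega$, and there is a smooth vector field $X$ on $\omega$ such that
\begin{equation}\label{localid}
\langle G'A'g,\chi\rangle-\langle GAg,\chi\rangle=\langle G\dv(Xg),\chi\rangle,\qquad g,\chi\in C_c^\infty(\omega).
\end{equation}
The field $X$ is a symmetry of $F_2$ on $\omega$, and it vanishes if both landscapes are balanced.
\end{proposition}

\begin{proof}
By \eqref{expA} and \eqref{T0} with $n=2$, we have $\alpha=\alpha'$ and $q/\sigma=q'/\sigma'$ over $\omega$. Thus $q'=hq$ and $\sigma'=h\sigma$ for a smooth positive function $h$ on $\omega$. The first two steps show that $h$ is constant.

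\medskip\noindent\emph{Step 1: comparison at first order.}
Work in a chart $U\subset\omega$. Let $\delta=a'/h-a$, and define functions of $x\in U$ by
\[
a_i=\lambda^{-\alpha}a(x,\lambda\xi_i),\qquad\delta_i=\lambda^{-\alpha}\delta(x,\lambda\xi_i),\qquad v_i=h^{-1}\,\partial_\xi\sigma(x,\xi_i)\cdot\nabla h.
\]
Then $a_i\to\sigma_i$ and $\delta_i\to0$, locally uniformly with all derivatives. We put a hat on the limit of an operator as $\lambda\to\infty$. By \eqref{expA}, for every amplitude without slow variables,
\begin{equation}\label{firstorder}
\int(T_0'-T_0)\Psi\,dx+\lambda^{-1}\int(\widehat T_1'-\widehat T_1)\Psi\,dx=o(\lambda^{-1}).
\end{equation}
We have $\widehat D_0=\sum_i\sigma(x_i,\xi_i)$ and
$\widehat W_1\Psi=\ii\widehat D_0^{-1}\sum_i\partial_\xi\sigma(x_i,\xi_i)\cdot\nabla_{x_i}(\Psi/\widehat D_0)$. Since $\sigma'=h\sigma$, it follows that
\begin{equation}\label{W1}
h\,(\widehat W_1'\Psi)^\Delta-(\widehat W_1\Psi)^\Delta=-\ii\,s^{-3}\Psi^\Delta\sum_i\sigma_iv_i.
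\end{equation}

For $n=2$ we have $\sigma_1=\sigma_2$ and $v_1=-v_2$, so $\widehat T_1'=\widehat T_1$. Moreover
\[
T_0\Psi=\frac{q\,\Psi^\Delta}{2\re a_1},\qquad T_0'\Psi=\frac{q\,\Psi^\Delta}{2\re(a_1+\delta_1)}.
\]
As amplitudes may depend on $\lambda$, \eqref{firstorder} shows that, for every frequency $\xi_1\ne0$ and every bounded family $f_\lambda$ in $C_c^\infty(U)$,
\begin{equation}\label{Re}
\int f_\lambda\re\delta_1\,dx=o(\lambda^{-1}).
\end{equation}

For $n=3$ we have $T_0\Psi=q^2\Psi^\Delta(\sum_ia_i)^{-1}\sum_l(2\re a_l)^{-1}$, and $T_0'$ is obtained by replacing each $a_i$ by $a_i+\delta_i$. Using \eqref{Re},
\[
\int(T_0'-T_0)\Psi\,dx=-\ii\int c_\lambda\Psi^\Delta\sum_i\im\delta_i\,dx+o(\lambda^{-1}),
\]
where $c_\lambda\to q^2\tau/(2s^2)$ with all derivatives.

Next, $T_1=\sum_l(T_0^{[l]}C_lW_1+T_1^{[l]}C_lW_0)$, and $\widehat T_0^{[l]}$ and $\widehat T_1^{[l]}$ are the same for both landscapes. By \eqref{W1}, the terms containing $W_1$ contribute
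$-\ii q^2\tau(2s^3)^{-1}\Psi^\Delta\sum_i\sigma_iv_i$ to $(\widehat T_1'-\widehat T_1)\Psi$. For the other terms, let
\[
Z(x,y)=C_l'\widehat W_0'\Psi-C_l\widehat W_0\Psi,
\]
where $x$ is the merged variable and $y=x_l$. This function vanishes on $x=y$, where $\nabla_yZ=-\nabla_xZ=-q\sigma_ls^{-2}\Psi^\Delta\nabla h/h$. Therefore
\[
\widehat T_1^{[l]}Z=\frac{\ii q}{(2\sigma_l)^2}\,2\,\partial_\xi\sigma(x,\xi_l)\cdot\nabla_yZ=-\frac{\ii q^2v_l}{2\sigma_ls^2}\,\Psi^\Delta.
\]
Fix a real $f\in C_c^\infty(U)$ and choose $\Psi$ with $c_\lambda\Psi^\Delta=f$. Then \eqref{firstorder} becomes
\begin{equation}\label{triple}
\lim_{\lambda\to\infty}\lambda\int f\sum_i\im\delta_i\,dx=-\int f\Big(\frac1s\sum_i\sigma_iv_i+\frac1\tau\sum_i\frac{v_i}{\sigma_i}\Big)dx.
\end{equation}

\medskip\noindent\emph{Step 2: the function $h$ is constant.}
We must eliminate the unknown $\delta$ from \eqref{triple}. Fix $\xi\ne0$ and take $\xi_i=t_i\xi$, where $(t_1,t_2,t_3)=(r,t,-r-t)$ with $r,t>0$. Put $v=h^{-1}\partial_\xi\sigma(x,\xi)\cdot\nabla h$. By homogeneity, the right hand side of \eqref{triple} is $-Q(r,t)\int fv\,dx$, where
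\[
Q(r,t)=\frac{\sum_it_i^{-1}|t_i|^{2\alpha}}{\sum_i|t_i|^\alpha}+\frac{\sum_it_i^{-1}}{\sum_i|t_i|^{-\alpha}}.
\]
Since $\im\delta$ is odd in $\xi$, the quantity under the limit has the form $b_\lambda(r)+b_\lambda(t)-b_\lambda(r+t)$. Every function $E(r,t)$ of this form satisfies
\begin{equation}\label{cocycle}
E(r,r)+E(2r,1)=E(r,1)+E(r,1+r).
\end{equation}
Suppose that $\int fv\,dx\ne0$. Then $Q$ satisfies \eqref{cocycle}, and so does
\[
E(r,t)=Q(r,t)-\big(r^{\alpha-1}+t^{\alpha-1}-(r+t)^{\alpha-1}\big).
\]
This function is homogeneous of degree $\alpha-1$, and
\[
E(1,1)=-\frac{2^\alpha+2}{4\cdot2^\alpha+2}\ne0.
\]
Let $r\to0$ with $t\in[1,2]$. The first fraction in $Q$ is $O(r^{2\alpha-1}+r)$ and the second is $r^{\alpha-1}+O(r^{2\alpha-1})$. Hence $E(r,t)=O(r^{2\alpha-1}+r)$. If $\alpha<2$, dividing \eqref{cocycle} by $r^{\alpha-1}$ gives $E(1,1)=0$, a contradiction. If $\alpha=2$, then
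\[
E(r,t)=-\frac{rt(r+t)}{2(r^2+rt+t^2)}=-\frac r2+O(r^3),
\]
and dividing \eqref{cocycle} by $r$ gives the same contradiction.

Thus $\partial_\xi\sigma(x,\xi)\cdot\nabla h(x)=0$ for all $x$ and all $\xi\ne0$. If $\nabla h(x)\ne0$, taking $\xi=\nabla h(x)$ and using Euler's identity would give $\alpha\sigma(x,\xi)=0$. So $h$ is constant, and we change the unit of time to make $h=1$.

\medskip\noindent\emph{Step 3: construction of $X$.}
Let $V$ be an open set with compact closure in $U$, and let $\theta\in C_c^\infty(U)$ be real and equal to one near $\overline V$. For $g\in C_c^\infty(V)$, take $n=2$ and $\Psi=(s^2g/q)\otimes\theta$, so that $g_2=g$. The function $u_\lambda=\lambda^\alpha(T-T')\Psi$ is supported in $\supp g$. Subtracting the expansions \eqref{expA} for the two landscapes, and then the expansions \eqref{expB} with $Y=\chi\in C_c^\infty(\omega)$, we find
\begin{equation}\label{ulambda}
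\int u_\lambda\,dx\to0,\qquad\langle Gu_\lambda,\chi\rangle\to\langle(G'A'-GA)g,\chi\rangle.
\end{equation}

The operator $\Gamma=\theta G\theta+(1-\theta)G(1-\theta)$ is symmetric, positive definite and elliptic of order $-\alpha$. Hence it is invertible, with an inverse of order $\alpha$. Since $\Gamma u_\lambda=\theta Gu_\lambda$, \eqref{ulambda} shows that $u_\lambda$ converges as a distribution on $M$ to $Pg$, where
\[
P=\Gamma^{-1}\theta(G'A'-GA)\theta.
\]
Both $GA$ and $G'A'$ have leading symbol $q/2$ on $\omega$. So $P$ is a real pseudodifferential operator of order strictly less than $\alpha\le2$.

Moreover $\supp Pg\subset\supp g$. By Peetre's theorem \cite{Peetre}, a linear map on smooth functions which does not increase supports is locally a differential operator. Hence $P$ is a differential operator of order at most one on $V$. As $\int Pg\,dx=0$ for all $g$, it has the form $Pg=\dv(Xg)$. Now \eqref{ulambda} gives \eqref{localid} for $g\in C_c^\infty(V)$. Since $G$ is positive definite, this identity determines $X$ on $V$. The local fields therefore agree on overlaps, and a partition of unity gives \eqref{localid}.

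\medskip\noindent\emph{Step 4: properties of $X$.}
Add to \eqref{localid} the same identity with $g$ and $\chi$ exchanged. The left hand side vanishes by \eqref{lyap}, so $X$ is a symmetry of $F_2$ on $\omega$.

The operators $G$ and $G'$ are elliptic and have the same kernel on $\omega^2$. Since pseudodifferential operators are pseudolocal, \eqref{localid} implies that
\begin{equation}\label{smoothing}
A'-A-\dv(X\,\cdot\,)\quad\text{has a smooth kernel on }\omega^2.
\end{equation}
So $(NL'-L'^*N)-(NL-L^*N)$ equals $2NX\cdot\nabla$ on $\omega$, up to an operator of order zero. If both landscapes are balanced, this forces $X=0$.
\end{proof}

\subsection{Identification from triples}\label{sub:triples}

\begin{proof}[Proof of Theorem~\ref{thm:triples}]
Apply Proposition~\ref{prop:local} with $\omega=M$. After a change of the unit of time, $N=N'$. Since $G=G'$ is invertible, $A'=A+\dv(X\,\cdot\,)$. Integrating $A'1$ and $A1$ over $M$ gives $\mu'=\mu$, and then $L'=L+X\cdot\nabla$. Subtracting the equations \eqref{hierarchy} of the two landscapes shows that $X$ is a symmetry of $F_2$ and $F_3$. If both landscapes are balanced, $X=0$.

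Conversely, if $X$ is a symmetry of $F_2$ and $F_3$, these measures solve \eqref{hierarchy} for the second landscape. By uniqueness they equal $F_2'$ and $F_3'$.

Finally, let $X$ be any symmetry of $F_2$ and $F_3$, and transport $(L,N\,dx,\mu)$ by its flow at some time. By Remark~\ref{rem:inv}, the new landscape has the same $F_2$ and $F_3$. We can thus apply the first part of the proof, and $c=1$ because $\mu$ is unchanged. Hence the flow preserves $N\,dx$, $\sigma$ and the jump kernel. It then preserves the Riemannian metric in which the squared length of $w\in T_xM$ is the mean of $(\xi\cdot w)^2$ over $\{\xi:\sigma(x,\xi)\le1\}$. The Killing fields of this metric form a space of dimension at most $d(d+1)/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:est}]
Let $\widetilde F_1=dx$. For $k=2,3$, let $\widetilde F_k$ put mass $K^{k-1}|M|^k/\ell_K$ at the locations of the first $k$ genes of each locus at which these genes are identical. For continuous $\Phi$, Theorem~\ref{thm:WM} shows that the mean of $\widetilde F_k(\Phi)$ tends to $F_k(\Phi)$ and that its variance is $O(K^{k-1}/\ell_K)$.

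Let $(\Phi_m)$ be a sequence of product functions whose span is dense in $C^\infty(M^2)\oplus C^\infty(M^3)$. Take as estimator a measurable minimiser over $\vartheta\in\mathcal K$ of
\[
\sum_m2^{-m}\min\big(1,|\widetilde F(\B_\vartheta\Phi_m)|\big).
\]
For each $m$, the set $\{\B_\vartheta\Phi_m:\vartheta\in\mathcal K\}$ is compact in the supremum norm. So this function of $\vartheta$ converges uniformly, in probability, to the continuous function obtained by replacing $\widetilde F$ by $F$. The limit vanishes exactly when $\vartheta$ has the true $F_2$ and $F_3$. By Theorem~\ref{thm:triples}, this happens only at the true landscape, and the result follows.
\end{proof}

\subsection{Reaching outside the patch}\label{sub:algebra}

We now work under the assumptions of Theorem~\ref{thm:patch}. By Proposition~\ref{prop:local} and assumption i), we may suppose that $N=N'$ on $\omega$ and that \eqref{localid} holds with $X=0$. Using Remark~\ref{rem:inv}, we take the population measures as reference volumes. From now on, therefore, $q=1$ on $M$ and $q'=1$ on $M'$.

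A \emph{partial isomorphism} $(\Omega,\Theta)$ consists of an open set $\Omega\subset M$ and a volume preserving diffeomorphism $\Theta$ from $\Omega$ onto an open subset of $M'$ such that, when $\Omega$ is identified with its image,
\begin{equation}\label{partial}
F_k=F_k'\text{ on }\Omega^k\text{ for all }k\ge2,\qquad GA=G'A'\text{ as kernels on }\Omega^2.
\end{equation}
The pair $(\omega,\mathrm{id})$ is a partial isomorphism.

\begin{lemma}[The algebra of accessible samples]\label{lem:algebra}
Let $(\Omega,\Theta)$ be a partial isomorphism. There is a real subalgebra $\Alg$ of $C^\infty(M)\times C^\infty(M')$, not necessarily unital, which contains $(g,g)$ and $(Ag,A'g)$ for all real $g\in C_c^\infty(\Omega)$, and whose elements $(\phi_i,\phi_i')$ satisfy
\begin{equation}\label{matched}
\begin{gathered}
F_k(\phi_1\otimes\dots\otimes\phi_k)=F_k'(\phi_1'\otimes\dots\otimes\phi_k'),\qquad k\ge2,\\
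\langle GA\phi_1,\phi_2\rangle=\langle G'A'\phi_1',\phi_2'\rangle,\qquad\langle\phi_1,\phi_2\rangle=\langle\phi_1',\phi_2'\rangle.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $\Y$ be the space of pairs $(Y,Y')\in\mathcal T(M)\times\mathcal T(M')$ such that
\[
F(\Phi\otimes Y)=F'(\Phi\otimes Y')\qquad\text{for all }n\ge1\text{ and }\Phi\in C_c^\infty(\Omega^n).
\]
To lighten the notation, we write only the first member of each pair. We say that an expression is \emph{matched} if it equals its primed version. The space $\Y$ contains every $\Phi\in C_c^\infty(\Omega^n)$ and is stable under tensoring with $\Phi$.

As in \eqref{smoothing}, $A-A'$ has a smooth kernel on $\Omega^2$. In a chart $U\subset\Omega$ we may thus use the same symbol for $A$ and $A'$, so that $T$ and the $g_m$ in Lemma~\ref{lem:expansion} are the same for both landscapes. Let $Y\in\Y$. In \eqref{expB}, the left hand side and $F(T\Psi\otimes Y)$ are matched. Taking $n=2$, we see that
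\[
F(Ag\otimes Y)+F(g\star Y)
\]
is matched for all $g\in C_c^\infty(U)$. Taking then $n=3$, we see that $F(Ag\otimes Y)+2F(g\star Y)$ is also matched. With a partition of unity, we conclude that
\begin{equation}\label{both}
F(Ag\otimes Y)\text{ and }F(g\star Y)\text{ are matched for all }g\in C_c^\infty(\Omega),\ Y\in\Y.
\end{equation}
Apply this to $\Phi\otimes Y$, noting that $g\star(\Phi\otimes Y)=(g\star\Phi)\otimes Y+\Phi\otimes(g\star Y)$. It follows that $Ag\otimes Y$ and $g\star Y$ belong to $\Y$.

Next we show that $\B Y\in\Y$. By density, it suffices to check that $F(\Phi\otimes\B Y)$ is matched for all $Y\in\Y$ when $\Phi$ is a product of $n$ functions in $C_c^\infty(\Omega)$. For $n=1$, this follows from \eqref{transfer} and \eqref{both}. The induction step follows from \eqref{rule1}, written as
\[
\Phi\otimes g\otimes\B Y=\Phi\otimes\B(g\otimes Y)-\Phi\otimes Ag\otimes Y+\Phi\otimes(g\star Y).
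\]

Let $\Alg$ be the space of real pairs $(\phi,\phi')$ such that, for every $Y\in\Y$, we have $\phi\otimes Y\in\Y$ and $F(\phi\otimes Y)$ is matched. We have shown that it contains $g$ and $Ag$. Taking $Y=\Phi$ shows that $\Alg\subset\Y$.

Since $q=1$, \eqref{rule1} and \eqref{rule2} give
\begin{multline*}
-(\phi\psi)\otimes Y=\B(\phi\otimes\psi\otimes Y)-\phi\otimes\B(\psi\otimes Y)\\
-\psi\otimes\B(\phi\otimes Y)+\phi\otimes\psi\otimes\B Y.
\end{multline*}
If $\phi,\psi\in\Alg$ and $Y\in\Y$, all four terms on the right belong to $\Y$. The form $F$ vanishes on the first one, in both landscapes, and is matched on the other three. Hence $\phi\psi\in\Alg$.

The first identity in \eqref{matched} holds because $\phi_2\otimes\dots\otimes\phi_k\in\Y$ and $\phi_1\in\Alg$. The second holds because $A\phi_1=\B\phi_1\in\Y$ and $\phi_2\in\Alg$. The third follows from the second and \eqref{lyap}.
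\end{proof}

\subsection{Identification from a patch}\label{sub:patch}

\begin{proof}[Proof of Theorem~\ref{thm:patch}]
It is enough to extend $(\omega,\mathrm{id})$ to a partial isomorphism with $\Omega=M$. Indeed, $\Theta(M)$ is then open and closed, hence equal to $M'$. By \eqref{partial}, $G=G'$ and $GA=G'A'$, so $A=A'$. This gives $\mu=\mu'$ and $L=L'$.

\medskip\noindent\emph{Step 1: a common image of the two habitats.}
Let $(\Omega,\Theta)$ be a partial isomorphism and let $\Alg$ be given by Lemma~\ref{lem:algebra}. Define continuous maps from $M$ and $M'$ to $\R^\Alg$ by
\[
\iota(y)=(\phi(y))_{(\phi,\phi')\in\Alg},\qquad\iota'(y')=(\phi'(y'))_{(\phi,\phi')\in\Alg}.
\]
The set $\mathcal Z=\iota(M)\cup\iota'(M')\cup\{0\}$ is compact. By the Stone-Weierstrass theorem, the uniform closure $\overline\Alg$ of $\Alg$ consists of all pairs $(f\circ\iota,f\circ\iota')$ with $f\in C(\mathcal Z)$ and $f(0)=0$. The identities \eqref{matched} extend to $\overline\Alg$, because the $F_k$ are measures and $GA$ is bounded on $L^2$. The last of them shows that $f\circ\iota=0$ if and only if $f\circ\iota'=0$. By Urysohn's lemma,
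\begin{equation}\label{images}
\iota(M)\setminus\{0\}=\iota'(M')\setminus\{0\}.
\end{equation}

Call $y\in M$ \emph{simple} if $\iota(y)\ne0$ and $\iota(y)$ has exactly one preimage in $M$ and one in $M'$. Denote the latter by $\widetilde\Theta(y)$. Using the coordinates $(g,g)$ and \eqref{images}, we see that every point of $\Omega$ is simple and that $\widetilde\Theta=\Theta$ on $\Omega$.

Suppose that $\widetilde\Omega\supset\Omega$ is an open set of simple points on which $\widetilde\Theta$ is a diffeomorphism onto an open set. For real $g\in C_c(\widetilde\Omega)$, the pair $(g,g\circ\widetilde\Theta^{-1})$ is constant on the fibres of the quotient map $M\sqcup M'\sqcup\{0\}\to\mathcal Z$, where we give it the value zero at $0$. It therefore belongs to $\overline\Alg$. By \eqref{matched}, $(\widetilde\Omega,\widetilde\Theta)$ is then a partial isomorphism.

Finally, for $g\in C_c^\infty(\Omega)$ and outside the support of $g$,
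\begin{equation}\label{profile}
Ag(y)=-\int g(x)J(x,y)\,dx,\qquad A'g(y')=-\int g(x)J'(\Theta x,y')\,dx.
\end{equation}

\medskip\noindent\emph{Step 2: the case where $\omega$ separates both landscapes.}
Take $\Omega=\omega$. By \eqref{profile}, $\iota$ and $\iota'$ are injective and avoid $0$. By \eqref{images}, $\widetilde\Theta$ is a homeomorphism from $M$ to $M'$. By \eqref{matched}, composition with $\widetilde\Theta$ is a unitary map from $L^2(M')$ to $L^2(M)$ which intertwines $G'$ and $G$. Now $\bigcap_mG^mL^2(M)=C^\infty(M)$, and likewise on $M'$. So $\widetilde\Theta$ and its inverse preserve smooth functions, and $\widetilde\Theta$ is a diffeomorphism. Step 1 applies with $\widetilde\Omega=M$.

\medskip\noindent\emph{Step 3: the case of power-law dispersal.}
The union of a chain of partial isomorphisms is a partial isomorphism. By Zorn's lemma, there is a maximal one $(\Omega,\Theta)$ which extends $(\omega,\mathrm{id})$. Suppose that $\Omega\ne M$. Taking the largest coordinate ball in $\Omega$ around a point close to $\partial\Omega$, we find $y_0\in\partial\Omega$ which lies on the boundary of a ball contained in $\Omega$.

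We first show that $y_0$ is simple. We have $J(x,y_0)\to\infty$ as $x\to y_0$ in $\Omega$, so $\iota(y_0)\ne0$ by \eqref{profile}. If $\iota(y)=\iota(y_0)$, then $y\notin\Omega$ and $J(x,y)=J(x,y_0)$ for all $x\in\Omega$. As $J$ is bounded away from the diagonal, this forces $y=y_0$. By \eqref{images}, there is $y_0'\in M'$ with $\iota'(y_0')=\iota(y_0)$. Any such point lies outside $\Theta(\Omega)$ and satisfies $J'(\Theta x,y_0')=J(x,y_0)$ for $x\in\Omega$. Hence $y_0'=\lim_{x\to y_0}\Theta x$, and $y_0'$ is unique.

Next, the differentials at $y_0$ of the functions $Ag$ span $T^*_{y_0}M$. Otherwise, by \eqref{profile}, there is a vector $w\ne0$ such that $w\cdot\nabla_yJ(x,y_0)=0$ for all $x\in\Omega$. Use coordinates which are orthonormal at $y_0$ for the metric in the power-law assumption. For each unit vector $e$, as $r\to0$,
\[
w\cdot\nabla_yJ(y_0+re,y_0)=c_0\,r^{-d-\beta-1}\big(w\cdot e+o(1)\big),\qquad c_0>0.
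\]
For all $e$ in an open half-space, $y_0+re$ belongs to $\Omega$ when $r$ is small. Hence $w=0$, a contradiction.

We can thus choose $g_1,\dots,g_d$ such that $\Lambda=(Ag_1,\dots,Ag_d)$ is a chart around $y_0$. Put $\Lambda'=(A'g_1,\dots,A'g_d)$. Let $O$ be an open neighbourhood of $\iota(y_0)$ in $\mathcal Z\setminus\{0\}$, and let $V=\iota^{-1}(O)$ and $V'=\iota'^{-1}(O)$. Since $y_0$ is simple and the habitats are compact, $V$ and $V'$ shrink to $y_0$ and $y_0'$ as $O$ shrinks. For small $O$, the map $\iota$ is therefore injective on $V$. By \eqref{images}, $\Xi=\iota^{-1}\circ\iota'$ maps $V'$ onto $V$, and it is smooth because $\Xi=\Lambda^{-1}\circ\Lambda'$.

On $V'\cap\Theta(\Omega)$, the map $\Xi$ equals $\Theta^{-1}$ and preserves volume. This set has $y_0'$ in its closure, so the Jacobian of $\Xi$ does not vanish at $y_0'$. After shrinking $O$ again, $\Xi:V'\to V$ is a diffeomorphism. All points of $V$ are then simple, and $\widetilde\Theta=\Xi^{-1}$ on $V$. By Step 1, $(\Omega\cup V,\widetilde\Theta)$ is a partial isomorphism. This contradicts maximality, so $\Omega=M$.
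\end{proof}

\subsection{Landscapes with the same Wright-Malécot formula}\label{sub:pairs}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $D$ be a real pseudodifferential operator of order $m<2$ such that $D1=0$, and whose kernel off the diagonal satisfies $|D(x,y)|\le c_1J(x,y)$. We first check that $L+\varepsilon D$ satisfies Definition~\ref{def:landscape}~i) when $|\varepsilon|c_1\le1$.

Let $f$ attain its maximum at $x$. We may assume that $f(x)=0$. Let $\theta_r$ be a cutoff at scale $r$ around $x$, with values in $[0,1]$ and equal to one near $x$. Since $L(\theta_rf)(x)\le0$, we have
\[
(L+\varepsilon D)f(x)\le\varepsilon D(\theta_rf)(x)+\int(J+\varepsilon D)(x,y)(1-\theta_r(y))f(y)\,dy.
\]
The integral is non-positive. As $f$ vanishes to second order at $x$, $\theta_rf\to0$ in every Hölder space of exponent less than $2$. The operator $D$ maps Hölder spaces of positive exponent greater than $m$ continuously into $C(M)$ \cite[Chapter~VI]{Stein}. Letting $r\to0$ proves the claim.

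For i), let $g_1,g_2$ be real smooth functions with zero integral, and set
\[
Df=\langle g_2,f\rangle\,Gg_1-\langle g_1,f\rangle\,Gg_2.
\]
Then $D1=0$ and $DG$ is antisymmetric. Hence replacing $L$ by $L+\varepsilon D$ preserves \eqref{lyap}, which characterises $G$. The same holds for linear combinations of these operators, and they span an infinite-dimensional space.

For ii), let $w=G^{-1}1$. Since $\langle1,w\rangle=\langle Gw,w\rangle>0$, we can define
\[
\nu=\frac{\langle pw,w\rangle}{2\langle1,w\rangle},\qquad z=\nu-\frac{pw}2,\qquad Sf=\frac{\langle w,f\rangle z-\langle z,f\rangle w}{\langle w,w\rangle}.
\]
Then $S$ is antisymmetric, and $Sw=z$ because $\langle z,w\rangle=0$. The operator $E=(p/2+S)G^{-1}$ has order $\alpha$ and leading symbol $p\sigma/q$, and it satisfies
\[
E1=\nu,\qquad EG+GE^*=p.
\]
Its kernel is $O(\dist^{-d-\alpha})$ \cite[Chapter~VI]{Stein}, so the first part of the proof applies to $D=\nu-E$. For small $\varepsilon$,
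\[
\big(L+\varepsilon D,\ 1/(q+\varepsilon p),\ \mu+\varepsilon\nu\big)
\]
is thus a landscape. It replaces $A^*$ by $A^*+\varepsilon E$, so $G$ solves its equation \eqref{lyap}.
\end{proof}

\section{Derivation of the Wright-Malécot formula}\label{sec:WM}

\begin{proof}[Proof of Theorem~\ref{thm:WM}]
Put $\gamma=(Ku^2V_r^2)^{-1}$ and $u_i=u\,\mathbf 1_{\{\dist(x_i,y)<r\}}$, and write $P_k$ for $P_k^K$. Conditioning the genealogy on the first event shows that, for $k\ge2$ and in the sense of distributions,
\begin{multline}\label{moment}
\Big(k\mu-\sum_iL_{x_i}\Big)P_k(x)\\
=\gamma\int q(y)\sum_{I\ne\emptyset}\prod_{i\in I}u_i\prod_{i\notin I}(1-u_i)\big[P_{k-|I|+1}(y,x_{I^c})-P_k(x)\big]dy,
\end{multline}
where $I\subset\{1,\dots,k\}$ is the set of marked lineages. Let $m_k=K^{k-1}P_k\,dx$ and let $\|m_k\|$ be its mass. Multiply \eqref{moment} by $K^{k-1}\Psi$, with $\Psi\in C^\infty(M^k)$, and integrate. The left hand side becomes $m_k(A^{(k)}\Psi)$. We examine the right hand side, noting that $r\to0$ and $u\to0$.

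Consider first $I=\{i\}$, with the product over the other indices replaced by one. Exchanging $x_i$ and $y$ in the positive part gives
\[
\gamma u\int m_k(dx)\int_{\dist(x_i,y)<r}\big[q(x_i)\Psi(x)|_{x_i=y}-q(y)\Psi(x)\big]dy.
\]
The bracket is smooth and vanishes at $y=x_i$, so its integral over the ball is $O(r^2V_r)$. This term is therefore $O(r^2/(KuV_r))\|m_k\|=o(1)\|m_k\|$.

The error made in that replacement contains a factor $u_iu_j$, and so do the negative parts of the terms with $|I|\ge2$. Together they contribute $O(\gamma u^2V_r)\|m_k\|$, which is $o(1)\|m_k\|$ since $\gamma u^2V_r=1/(KV_r)$.

Finally, the positive part of a term with $|I|=j\ge2$ equals
\[
(KuV_r)^{j-2}\Big[m_{k-j+1}\big(q(y)\,\Psi|_{x_i=y,\ i\in I}\big)+o(1)\|m_{k-j+1}\|\Big].
\]
As $KuV_r\to0$, we conclude that
\[
m_k(A^{(k)}\Psi)=m_{k-1}(C\Psi)+o(1)\sum_{j\le k}\|m_j\|.
\]
Choosing $\Psi=(A^{(k)})^{-1}1$ shows, by induction on $k$, that the masses are bounded. Choosing $\Psi=(A^{(k)})^{-1}\Phi$ then shows, again by induction, that $m_k(\Phi)\to F_k(\Phi)$ for every smooth $\Phi$.
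\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BDE} N.~H. Barton, F. Depaulis and A.~M. Etheridge. Neutral evolution in spatially continuous populations. \emph{Theor. Popul. Biol.} 61 (2002), 31--48.

\bibitem{BEV} N.~H. Barton, A.~M. Etheridge and A. Véber. A new model for evolution in a spatial continuum. \emph{Electron. J. Probab.} 15 (2010), 162--216.

\bibitem{Beerli} P. Beerli. Effect of unsampled populations on the estimation of population sizes and migration rates between sampled populations. \emph{Mol. Ecol.} 13 (2004), 827--836.

\bibitem{Dettling} P. Dettling, R. Homs, C. Améndola, M. Drton and N.~R. Hansen. Identifiability in continuous Lyapunov models. arXiv:2209.03835.

\bibitem{Etheridge} A.~M. Etheridge. \emph{An Introduction to Superprocesses}. American Mathematical Society, 2000.

\bibitem{FGKU} A. Feizmohammadi, T. Ghosh, K. Krupchyk and G. Uhlmann. Fractional anisotropic Calderón problem on closed Riemannian manifolds. arXiv:2112.03480.

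\bibitem{Felsenstein} J. Felsenstein. How can we infer geography and history from gene frequencies? \emph{J. Theor. Biol.} 96 (1982), 9--20.

\bibitem{Forien} R. Forien. Stochastic partial differential equations describing neutral genetic diversity under short range and long range dispersal. \emph{Electron. J. Probab.} 27 (2022). arXiv:1907.07930.

\bibitem{FW} R. Forien and B. Wiederhold. Central limit theorems describing isolation by distance under various forms of power-law dispersal. arXiv:2211.16286.

\bibitem{GSU} T. Ghosh, M. Salo and G. Uhlmann. The Calderón problem for the fractional Schrödinger equation. \emph{Anal. PDE} 13 (2020), 455--475.

\bibitem{Grusea} S. Grusea, W. Rodríguez, D. Pinchon, L. Chikhi, S. Boitard and O. Mazet. Coalescence times for three genes provide sufficient information to distinguish population structure from population size changes. \emph{J. Math. Biol.} 78 (2019), 189--224.

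\bibitem{Hormander} L. Hörmander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.

\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann. Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations. \emph{Invent. Math.} 212 (2018), 781--857.

\bibitem{LTU} M. Lassas, M. Taylor and G. Uhlmann. The Dirichlet-to-Neumann map for complete Riemannian manifolds with boundary. \emph{Comm. Anal. Geom.} 11 (2003), 207--221.

\bibitem{LR} E. Lundgren and P.~L. Ralph. Are populations like a circuit? Comparing isolation by resistance to a new coalescent-based method. \emph{Mol. Ecol. Resour.} 19 (2019), 1388--1406.

\bibitem{Malecot} G. Malécot. \emph{Les mathématiques de l'hérédité}. Masson, 1948.

\bibitem{Peetre} J. Peetre. Rectification à l'article ``Une caractérisation abstraite des opérateurs différentiels''. \emph{Math. Scand.} 8 (1960), 116--120.

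\bibitem{PNS} D. Petkova, J. Novembre and M. Stephens. Visualizing spatial population structure with estimated effective migration surfaces. \emph{Nat. Genet.} 48 (2016), 94--100.

\bibitem{RH} C.~O. Recke and N.~R. Hansen. Identifiability and estimation in continuous Lyapunov models. arXiv:2603.17142.

\bibitem{Rousset} F. Rousset. Genetic differentiation and estimation of gene flow from $F$-statistics under isolation by distance. \emph{Genetics} 145 (1997), 1219--1228.

\bibitem{Shimizu} S. Shimizu, P.~O. Hoyer, A. Hyvärinen and A. Kerminen. A linear non-Gaussian acyclic model for causal discovery. \emph{J. Mach. Learn. Res.} 7 (2006), 2003--2030.

\bibitem{Slatkin} M. Slatkin. Seeing ghosts: the effect of unsampled populations on migration rates estimated for sampled populations. \emph{Mol. Ecol.} 14 (2005), 67--73.

\bibitem{SW} T.~B. Smith and D.~B. Weissman. Isolation by distance in populations with power-law dispersal. \emph{G3} 13 (2023), jkad023.

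\bibitem{Stein} E.~M. Stein. \emph{Harmonic Analysis}. Princeton University Press, 1993.

\bibitem{SU} J. Sylvester and G. Uhlmann. Inverse boundary value problems at the boundary: continuous dependence. \emph{Comm. Pure Appl. Math.} 41 (1988), 197--219.

\bibitem{Taylor} M.~E. Taylor. \emph{Pseudodifferential Operators}. Princeton University Press, 1981.

\bibitem{VW} A. Véber and A. Wakolbinger. The spatial Lambda-Fleming-Viot process: an event-based construction and a lookdown representation. \emph{Ann. Inst. H. Poincaré Probab. Statist.} 51 (2015), 570--598.

\bibitem{Wright} S. Wright. Isolation by distance. \emph{Genetics} 28 (1943), 114--138.

\end{thebibliography}

\appendix

\section{The semigroup of a landscape}

\begin{lemma}\label{lem:appendix}
Let $(L,N,\mu)$ be a landscape and let $S_t=e^{-tA}$.
\begin{enumerate}
\item[i)] The semigroup $e^{tL}$ is Markov, and $\|S_t\|_{H^s\to H^s}\le c_se^{-\mu t}$ for every $s\in\R$. The operator $\int_0^\infty S_t^{\otimes k}\,dt$ preserves positivity and is the inverse of $A^{(k)}$ on $C^\infty(M^k)$.
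\item[ii)] The operator $G=\int_0^\infty S_t^*qS_t\,dt$ satisfies $F_2(\phi\otimes\psi)=\langle G\phi,\psi\rangle$. It is the unique pseudodifferential solution of \eqref{lyap}. It is symmetric and positive definite, its symbol is $q/(2\sigma)$ up to a symbol of order strictly less than $-\alpha$, and it has an inverse of order $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Gårding's inequality and elliptic regularity \cite{Taylor}, $L$ and $-A$ generate analytic semigroups on each Sobolev space $H^s$, with domain $H^{s+\alpha}$. In particular, $S_t$ maps distributions to smooth functions for $t>0$. The maximum principle in Definition~\ref{def:landscape} shows that $e^{tL}$ is Markov. So $S_t=e^{-\mu t}(e^{tL})^*$ preserves positivity and has norm at most $e^{-\mu t}$ on $L^1$. For $t\ge2$, writing $S_t=S_1S_{t-2}S_1$ gives the bound on $H^s$. The same bound passes to the Hilbert tensor powers of $H^s$, whose intersection over $s$ is $C^\infty(M^k)$. This proves i).

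The formula for $F_2$ follows from i) and \eqref{hierarchy}, and it shows that $G$ is symmetric and positive definite. If $A^*Z+ZA=R$, then integrating the derivative of $S_t^*ZS_t$ gives
\[
Z=\int_0^\infty S_t^*RS_t\,dt.
\]
This proves uniqueness. By i), it also shows that $Z$ is smoothing when $R$ is.

Choose $\epsilon\in(0,1]$ such that the symbol of $A$ differs from $\sigma$ by a symbol of order $\alpha-\epsilon$. If $R$ has order $m$, dividing its symbol by $2\sigma$ gives an operator of order $m-\alpha$ which solves $A^*Z+ZA=R$ up to an error of order $m-\epsilon$. Starting from $R=q$, iterating and summing asymptotically, we solve \eqref{lyap} up to a smoothing error. This approximate solution differs from $G$ by a smoothing operator, so $G$ has the stated symbol. Being elliptic, symmetric and injective, $G$ is invertible, and its inverse is a pseudodifferential operator of order $\alpha$.
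\end{proof}

\end{document}
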